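\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\mC}{{\underline{\mathcal C}}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Sp}{{\mathcal Sp}}
\newcommand{\Ninfty}{N_\infty}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
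\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{motivatingexample}{Motivating Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Norms on finite ring spectra]{Finite equivariant ring spectra, norms, and the thick subcategory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every finite group $G$, which thick ideals of finite
$G$-spectra are generated by a finite ring spectrum with a prescribed
system of coherent norms. Each such ideal has an indexing system, and
it is generated by a finite algebra over an operad $\cP$ exactly when
that indexing system contains the admissible sets of $\cP$. Here $\cP$
ranges over a class of operads which includes the little disks operad
of every finite-dimensional representation and arbitrarily highly
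connected approximations to every $\Ninfty$ operad.

The theorem holds for modules over any commutative $G$-ring spectrum.
Over the sphere, it gives a complete list of the chromatic type
functions of finite $E_V$-rings.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite ring spectra are among the basic tools of chromatic homotopy
theory. Hopkins and Smith~\cite{HS} showed that a thick subcategory of
finite $p$-local spectra is determined by a single number, its type.
Each of these subcategories is generated by a ring, namely the
endomorphism spectrum of any generator. It took much longer to learn
how commutative such a ring can be. A nonzero finite spectrum of
positive type is never an $E_\infty$ ring~\cite{MNN}, but Burklund
proved that there are finite $E_n$-rings of every type for every finite
$n$~\cite{Burklund}.

For a finite group $G$, the thick ideals of finite $G$-spectra are now
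also understood. Balmer and Sanders~\cite{BS} showed that they are
detected by the geometric fixed points $\Phi^H$. The possible type
functions were recently determined by Burklund, Hausmann, Levy and
Meier~\cite{BHLM}; see also~\cite{OAI}. Burklund's theorem applies to
$G$-spectra, and the finite $E_2$-rings it provides are used to define
the periodicity sheaf in~\cite{BHLM}.

These rings, however, do not come with norms. The equivariant
counterparts of the $E_n$ operads are the little disks operads $E_V$ of
representations $V$. Blumberg and Hill~\cite{BH} explained that a
$G$-operad is governed by its \emph{admissible sets}: a point of its
$r$th space fixed by the graph of an action of $H\subset G$ on a set $T$
with $r$ elements gives every algebra $R$ a map $N^TR\to R$ out of a
Hill--Hopkins--Ravenel norm. So there is a further problem to solve.
\emph{Which thick ideals are generated by a finite $E_V$-ring, or by a
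finite ring with some other prescribed system of coherent norms?} For
trivial $V$, Burklund's theorem says that every ideal with a single
generator is. In general this is false.

\begin{motivatingexample}
Let $G=C_2$, and let $X$ be the cofiber of the self-map of the sphere
given by the free orbit in the Burnside ring. Then $\Phi^eX\simeq\bS/2$
and $\Phi^GX\simeq S^0\vee S^1$. The sign representation $\sigma$
contains a free orbit and a fixed point, so an $E_\sigma$-ring $R$ is a
retract of $R\wedge N_e^GR$. Hence $\Phi^GR$ is a retract of
$\Phi^GR\wedge\Phi^eR$, and it is rationally trivial if $\Phi^eR$ is.
The thick ideal generated by $X$ therefore has no $E_\sigma$ generator,
although it has a finite $E_n$ generator for every $n$.
\end{motivatingexample}

We show that obstructions of this kind are the only ones. The method is
to attach admissible sets to a thick ideal, just as~\cite{BH} attaches
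them to an operad. Fix a commutative $G$-ring spectrum $E$, for instance
the sphere. Write $\ideal X$ for the thick ideal generated by a compact
$E$-module $X$, and form norms relative to $E$.

\begin{definition}\label{def:admissible}
A finite $H$-set $T$ is \emph{admissible for $X$} if the restriction of
$X$ to $H$ lies in $\ideal{N^TX}$. We write $\mC(X)$ for the collection
of these sets, as $H$ runs through the subgroups of $G$.
\end{definition}

The collection $\mC(X)$ is an indexing system in the sense of~\cite{BH},
and it depends only on $\ideal X$ (Proposition~\ref{prop:indexing}).

The operads we consider are those of \emph{finite slope}
(Definition~\ref{def:slope}). Their main property is that they are built
from cells whose dimensions grow at most linearly with the arity. The
Fulton--MacPherson model of $E_V$ is an example. Write $\mC(\cP)$ for
the admissible sets of an operad $\cP$.

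\begin{theorem}\label{thm:main}
Let $X$ be a compact $E$-module and let $\cP$ be a $G$-operad of finite
slope. The following are equivalent.
\begin{enumerate}
\item The ideal $\ideal X$ is generated by a $\cP$-algebra in
$E$-modules whose underlying module is compact.
\item $\mC(\cP)\subset\mC(X)$.
\item The $X$-completion of $E$ is the homotopy limit of a tower of
$\cP$-algebras, each of which is compact and generates $\ideal X$.
\end{enumerate}
\end{theorem}

Thus the existence of a finite algebra depends on the operad only
through its admissible sets. Over the $p$-local sphere the condition is
numerical. The \emph{type function} of a finite $p$-local $G$-spectrum
$X$ sends $H$ to the type of $\Phi^HX$; the zero spectrum has type
$\infty$.

\begin{theorem}\label{thm:types}
Let $V$ be a finite-dimensional real representation of $G$. A
conjugation-invariant function $t$ from the subgroups of $G$ to
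$\mathbb N\cup\{\infty\}$ is the type function of a finite $p$-local
$E_V$-ring if and only if
\begin{enumerate}
\item $t(K)\le t(H)+1$ whenever $K$ is normal in $H$ and $H/K$ is a
cyclic $p$-group, and
\item $t(H_v)\le t(H)$ for every $H\subset G$ and $v\in V$, where $H_v$
is the stabilizer of $v$ in $H$.
\end{enumerate}
\end{theorem}

The first condition is the characterization of all type functions
in~\cite{BHLM}. That theorem is not used in the proof of
Theorem~\ref{thm:main}.

Not every indexing system comes from a representation, and $\Ninfty$
operads themselves are too large to act on torsion finite spectra
(Remark~\ref{rem:sharp}). Nevertheless, any finite amount of their
coherence can be realized.

\begin{theorem}\label{thm:indexing}
Let $\cO$ be an indexing system and let $n\ge0$. There is an operad
$\cP$ with $\mC(\cP)=\cO$, whose nonempty fixed-point spaces are all
$n$-connected, such that for every compact $E$-module $X$ the ideal
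$\ideal X$ is generated by a compact $\cP$-algebra if and only if
$\cO\subset\mC(X)$.
\end{theorem}

We know of no earlier classification of this kind for operads with
nontrivial norms. Particular finite $E_V$-rings can be obtained from
known constructions. The norm $N_e^G$ of one of Burklund's rings is an
example with constant type function, by the results of~\cite{BH} on
norms of algebras, and the dual of a finite $G$-complex is another.
Quinn and Zhu~\cite{QZ} point out the shortage of techniques for
building structured equivariant quotients, and they construct
$E_\sigma$-structures on quotients of Real bordism by homotopy classes
in regular representation degrees.

Theorem~\ref{thm:main} is complementary to work of Hill and
Hopkins~\cite{HH} and of Hill~\cite{Hill} on localization. There,
killing an ideal preserves norms provided the ideal is closed under
them, that is, provided $N^TX\in\ideal X$. The containment in
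Definition~\ref{def:admissible} goes in the opposite direction.

The overall strategy is Burklund's: one moves to a deformation of the
stable category in which the obstruction groups vanish. His deformation
comes from~\cite{PP}, while ours is a category of presheaves on a
discrete category. The induction on arity is of a familiar kind;
compare~\cite{Fresse,GoW}. The new difficulty comes from operations
whose inputs form a single orbit $H/K$. Since $\Phi^HN_K^H\simeq\Phi^K$,
such operations are linear on geometric fixed points, so the obstruction
groups do not vanish merely because we divide by a high power of an
ideal. We overcome this by using a different ring for each order of
subgroup. The rings for smaller subgroups are chosen so that their norms
act on the rings for larger ones, and they enter the construction with
larger exponents.

Here is an outline. Section~\ref{sec:conv} fixes conventions, and
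Section~\ref{sec:operads} introduces operads of finite slope. In
Section~\ref{sec:admissible} we study $\mC(X)$, prove that the condition
in Theorem~\ref{thm:main} is necessary, and choose the rings just
mentioned. Section~\ref{sec:algebras} constructs the algebras, and
Section~\ref{sec:types} specializes to the sphere. The model-categorical
facts we need are proved in Appendix~\ref{sec:appendix}.

\section{Conventions on equivariant modules and norms}\label{sec:conv}

Throughout, $G$ is a finite group of order $m$. Let $\Sp^G$ be the
category of orthogonal spectra with $G$-action. We use the genuine
stable model structure with generating cofibrations
\[
G_+\wedge_H\big(S^{-W}\wedge S^{d-1}_+\big)\to
G_+\wedge_H\big(S^{-W}\wedge D^{d}_+\big),
\]
where $H\subset G$ and $W$ is a representation of $H$; see
\cite[\S1.2]{DHLPS} or \cite[Ch.~9]{HHRbook}. It is monoidal, it has a
cofibrant unit, and it satisfies the monoid axiom. Smashing with a
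cofibrant object preserves weak equivalences. Restriction to a subgroup
preserves cofibrations, fibrations and weak equivalences. Indexed wedges
preserve weak equivalences, and a finite indexed wedge is weakly
equivalent to the corresponding indexed product. We usually omit
restrictions from the notation.

We use two facts from~\cite[App.~B]{HHR}. The norm $N_K^H$ preserves
weak equivalences between positive cofibrant spectra, and the derived
norm satisfies $\Phi^HN_K^HX\simeq\Phi^KX$. A spectrum is
\emph{$n$-connective} if its homotopy groups vanish below degree $n$.
Induction on $H$ and isotropy separation give the standard implication
\begin{equation}\label{eq:conn}
\Phi^LY\text{ is $n$-connective for all }L\subset H
\quad\Longrightarrow\quad \pi_j^HY=0\text{ for }j<n.
\end{equation}

Fix a commutative monoid $E$ in $\Sp^G$. Let $\Mod^H$ be the category of
$E$-modules in $\Sp^H$, and write $\otimes$ for $\wedge_E$. Tensor
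products indexed by a finite $H$-set $T$ are defined as in
\cite[App.~A]{HHR}. We write $N^TX$ for the indexed tensor power of $X$,
and $N_K^H$ for the tensor product indexed by $H/K$. By
Appendix~\ref{sec:appendix} (compare~\cite{BHmodules}), these have
derived functors which are symmetric monoidal and commute with
sequential homotopy colimits.

The compact objects of $\Ho(\Mod^H)$ are the dualizable ones, so norms
preserve them. For spectra we use ``finite'' as a synonym for
``compact''. Since $X$ is a retract of $X\otimes DX\otimes X$, where
$DX$ is the dual, we have
\begin{equation}\label{eq:ideals}
\ideal{DX}=\ideal X\quad\text{and}\quad
\ideal{X\otimes Y}=\ideal X\cap\ideal Y .
\end{equation}
The \emph{$X$-completion} is Bousfield localization with respect to $X$.
For a map $w\colon J\to E$, we write $E/w^k$ for the cofiber of
$w^{\otimes k}$.

\section{Equivariant operads of finite slope}\label{sec:operads}

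\subsection{Cells and admissible sets}

We index operads on finite sets. All of our $G$-operads $\cP$ are
\emph{reduced}, meaning that $\cP(U)$ is a point for $|U|\le1$.
Composition with the nullary operation then gives \emph{deletion} maps
$\cP(U)\to\cP(W)$ for $W\subset U$.

If $T$ is a finite $H$-set, then $H$ acts on $\cP(T)$ both through $G$
and through $T$, and we always use the diagonal action. If $|T|=r$, its
fixed points are those of the graph $\Gamma_T\subset G\times\Sigma_r$ of
the action on $T$. Following~\cite{BH}, we call $T$ \emph{admissible for
$\cP$} if $\cP(T)^H$ is nonempty. The collection $\mC(\cP)$ of
admissible sets is closed under restriction and conjugation, and, by
deletion, under passage to subobjects. The link with norms is the
isomorphism
\begin{equation}\label{eq:BH}
\big((G\times\Sigma_r)/\Gamma_T\big)_+\wedge_{\Sigma_r}R^{\otimes r}
\cong G_+\wedge_HN^TR
\end{equation}
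of \cite[\S6]{BH}.

For $W\subset U$ with $2\le|W|<|U|$ there is a composition map
$\cP(U/W)\times\cP(W)\to\cP(U)$. Let $\partial\cP(U)$ be the quotient of
$\coprod_W\cP(U/W)\times\cP(W)$ which identifies the two ways of forming
each composite of three operations of arity at least two.

\begin{definition}\label{def:slope}
A reduced $G$-operad $\cP$ has \emph{slope at most $c$}, for a number
$c\ge0$, if the following hold.
\begin{enumerate}
\item For each $r\ge2$, the map $\partial\cP(r)\to\cP(r)$ is a relative
cell complex with cells of the form
$(G\times\Sigma_r)/\Gamma_T\times D^d$.
\item Each of these cells has $d\le cr$.
\item If a nontrivial orbit $H/K$ is admissible, then so is
$H/K\amalg H/H$.
\end{enumerate}
It has \emph{finite slope} if this holds for some $c$.
\end{definition}

The first condition says that $\cP$, with its nullary operation removed,
is a cell operad. The third is automatic if $\cP(2)$ has a $G$-fixed
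point, and it is used only to prove necessity in
Theorem~\ref{thm:main}.

\subsection{Examples}

\begin{example}\label{ex:FM}
Let $V$ be a finite-dimensional representation, and let $\cF_V$ be its
Fulton--MacPherson operad; see~\cite[Ch.~5]{LV}. It is a model for the
little disks operad of $V$, compatibly with the action of the orthogonal
group~\cite{Sal}. By an \emph{$E_V$-ring} we mean an algebra over
$\cF_V$.

For $r\ge2$, the space $\cF_V(r)$ is a compact manifold with corners of
dimension less than $r\dim V$. Its interior is the space of
configurations in $V$ modulo translations and dilations. Its faces are
the images of the composition maps, and its boundary is
$\partial\cF_V(r)$. After rounding corners we can triangulate it
equivariantly~\cite{Illman}. Since $\Sigma_r$ acts freely, every
stabilizer is a graph subgroup.

An equivariant collar deforms $\cF_V(r)$ into its interior, and every
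configuration can be normalized to have center of mass zero and norm
one. Hence the admissible $H$-sets are exactly those which embed in $V$.
A nontrivial orbit misses the origin, so the third condition holds. Thus
$\cF_V$ has slope at most $\dim V$.
\end{example}

Recall from~\cite{BH} that an \emph{indexing system} is a collection of
finite $H$-sets, for $H\subset G$, which contains the trivial sets and
is closed under isomorphism, conjugation, restriction, subobjects,
disjoint unions, products and self-induction. The last condition means
that $H\times_KT$ belongs to the collection whenever $H/K$ and the
$K$-set $T$ do. The argument about isotropy in the next proof is the one
used in~\cite{BP,GW,Rubin} to realize indexing systems by $\Ninfty$
operads.

\begin{proposition}\label{prop:approx}
For every indexing system $\cO$ and every $n\ge0$, there is an operad
$\cP$ of finite slope such that $\mC(\cP)=\cO$ and $\cP(T)^H$ is
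$n$-connected for every $H$-set $T$ in $\cO$.
\end{proposition}

\begin{proof}
Begin with the reduced operad which is empty in arities at least two.
Given an $H$-set $T$ in $\cO$ with $|T|\ge2$ and a map
$\alpha\colon S^{d-1}\to\cP(T)^H$ with $0\le d\le n+1$, freely adjoin an
extension of $\alpha$ over $D^d$, in the category of reduced operads. Do
this for all $\alpha$ at once, and repeat countably many times. By
compactness, the resulting spaces $\cP(T)^H$ are nonempty and
$n$-connected.

Free reduced operads, and colimits of reduced operads, are formed in
operads without nullary operations \cite[Part~1]{Fresse}. In that
category, adjoining an extension of $\alpha$ attaches one $d$-cell for
each $H$-orbit of subsets $W\subset T$ with $|W|\ge2$. This cell is the
deletion of the new disk to $W$, and its stabilizer is the graph of the
action of the stabilizer $H_W$ on $W$. The $H_W$-set $W$ lies in $\cO$.
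Thus $\cP$ is a cell operad with cells of dimension at most $n+1$. It
has a $G$-fixed binary operation, so it has finite slope.

A point of $\cP(T)$ is a rooted tree with leaves $T$ whose vertices are
labelled by interior points of cells. If it is $H$-fixed, then $H$ acts
on the tree, and the stabilizer of each vertex fixes its label. The
inputs of each vertex therefore form a set in $\cO$. By induction on the
height of the tree, using disjoint unions and self-induction, $T$ lies
in $\cO$.
\end{proof}

\section{Admissible sets and thick ideals}\label{sec:admissible}

\subsection{The indexing system of a compact module}

Norms are not exact, but they do respect containments of thick ideals.

\begin{lemma}\label{lem:normideal}
If $Y$ and $Y'$ are compact objects of $\Ho(\Mod^K)$ and
$Y\in\ideal{Y'}$, then $N_K^HY\in\ideal{N_K^HY'}$.
\end{lemma}

\begin{proof}
We induct on $|H|$. Consider the objects $Y\in\ideal{Y'}$ for which the
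conclusion holds. They include $Y'$, and they are closed under retracts
and under tensoring with compact objects, hence under shifts.

Suppose that $Y$ is an extension of two of them, $Y_1$ and $Y_2$. By
Lemma~\ref{lem:filtration}, $N_K^HY$ has a finite filtration whose
quotients are $N_K^HY_1$, $N_K^HY_2$, and wedges of objects
$H_+\wedge_LQ$. Here $L$ is a proper subgroup, and $Q$ is a tensor
product, indexed by the $L$-set $H/K$, of conjugates of $Y_1$ and $Y_2$.
Apply the inductive hypothesis to each $L$-orbit. It shows that $Q$ lies
in the ideal generated by the restriction of $N_K^HY'$ to $L$. The
projection formula then gives $H_+\wedge_LQ\in\ideal{N_K^HY'}$.
\end{proof}

\begin{proposition}\label{prop:indexing}
The collection $\mC(X)$ is an indexing system, and it depends only on
$\ideal X$.
\end{proposition}

\begin{proof}
Closure under isomorphism, conjugation and restriction is clear. Since
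$N^{T\amalg T'}X\cong N^TX\otimes N^{T'}X$, equation~\eqref{eq:ideals}
shows that $T\amalg T'$ is admissible if and only if $T$ and $T'$ are.
In particular the trivial sets are admissible. If $H/K$ and the $K$-set
$T$ are admissible, then Lemma~\ref{lem:normideal} gives
\[
X\in\ideal{N_K^HX}\subset\ideal{N_K^HN^TX}=\ideal{N^{H\times_KT}X}.
\]
This proves closure under self-induction. Closure under products
follows, since $H/K\times T\cong H\times_KT$. The last assertion also
follows from Lemma~\ref{lem:normideal}.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\cP$ have finite slope and let $R$ be a $\cP$-algebra in $\Mod^G$.
If $H/K$ is admissible for $\cP$, then $R$ is a retract of
$R\otimes N_K^HR$ in $\Ho(\Mod^H)$. Consequently, if $R$ is compact,
then $\mC(\cP)\subset\mC(R)$.
\end{proposition}

\begin{proof}
Suppose that $K\ne H$. An $H$-fixed point of $\cP(H/H\amalg H/K)$ gives
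an $H$-map $R\otimes N_K^HR\to R$. Its restriction along the norm of the
unit is the action of the unique unary operation, which is the identity.
Replacing the unit $E\to R$ by a cofibration gives the same statement
for the derived functors. If $K=H$, the assertion is needed only as the
statement $R\in\ideal R$, and we read it that way. Since $\mC(\cP)$ is
closed under subobjects and $\mC(R)$ is closed under disjoint unions,
the last claim follows.
\end{proof}

\subsection{Rings on which norms act}

We now begin the converse. The first step produces actions of norms with
no coherence. It uses the usual construction of finite localizations;
see~\cite[\S3.3]{HPS}.

\begin{lemma}\label{lem:deep}
Let $Y\in\ideal X$. There is a compact ring $A$ in $\Ho(\Mod^G)$ with
$\ideal A=\ideal X$ such that, for every orbit $L/K$ in $\mC(X)$, the
unit map $Y\to Y\otimes N_K^LA$ has a retraction in $\Ho(\Mod^L)$.
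\end{lemma}

\begin{proof}
Let $u\colon I\to E$ be the fiber of the unit $E\to X\otimes DX$, and
put $C_k=E/u^k$. Both $X$ and $DX$ are modules over $X\otimes DX$, so
$X\otimes u$ and $DX\otimes u$ are null. Hence $X$ is a retract of
$X\otimes C_k$. As $C_k$ is built from the objects
$I^{\otimes a}\otimes X\otimes DX$, we get $\ideal{C_k}=\ideal X$.

Let $e=\hocolim_kDC_k$. The cofiber of the natural map $e\to E$ is the
homotopy colimit of the objects $(DI)^{\otimes k}$ along $Du$. Since
$X\otimes Du$ is null, $X\otimes e\to X$ is an equivalence. Applying the
norm, we find that
\[
Z\otimes N_K^Le\to Z
\]
is an equivalence for $Z=N_K^LX$, and hence for every
$Z\in\ideal{N_K^LX}$. If $L/K$ is admissible for $X$, this includes
$Z=Y$.

Now $Y$ is compact and $N_K^Le\simeq\hocolim_kN_K^LDC_k$. So $Y$ is a
retract of $Y\otimes N_K^LDC_k$ for all large $k$. There are finitely
many pairs $(L,K)$, so one $k$ serves for all of them. Put
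$A=C_k\otimes DC_k$. Then $N_K^LDC_k$ is a module over the ring
$N_K^LA$, so the unit map has a retraction for $Y\otimes N_K^LDC_k$. By
naturality it has one for the retract $Y$.
\end{proof}

\begin{proposition}\label{prop:rings}
There are cofibrations $\eta_i\colon E\to A_i$ in $\Mod^G$, for
$1\le i\le m$, with each $A_i$ fibrant and compact and
$\ideal{A_i}=\ideal X$, such that the map
\[
1\otimes N_K^L\eta_j\colon A_i\to A_i\otimes N_K^LA_j
\]
has a strict $L$-equivariant retraction in each of the following cases:
\begin{enumerate}
\item $j=i$ and $K=L$;
\item $j<i$ and $L/K$ is admissible for $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_m=X\otimes DX$. Given $A_i$ for $i>j$, obtain $A_j$ from
Lemma~\ref{lem:deep} with $Y=\bigvee_{i>j}A_i$. The required retractions
then exist in the homotopy category; in the first case they are the
multiplications. Represent each unit by a cofibration with fibrant
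target. The displayed map is a cofibration by
Lemma~\ref{lem:filtration}, so a retraction up to homotopy can be
deformed to a strict one.
\end{proof}

\section{The construction of compact algebras}\label{sec:algebras}

Fix $X$ and the modules $A_i$ of Proposition~\ref{prop:rings}. We build
algebras in a category which remembers the strict maps between tensor
products of the $A_i$ but has no negative homotopy groups between these
objects. We then map the algebras to $E$-modules.

\subsection{A category of presheaves}\label{sec:presheaves}

A \emph{colored set} is a finite set $U$ with a function
$\kappa\colon U\to\{1,\dots,m\}$. Put
$A^{\otimes U}=\bigotimes_{u\in U}A_{\kappa(u)}$. Let $\cN(U,U')$ be the
set of all maps of $E$-modules $A^{\otimes U}\to A^{\otimes U'}$, not
necessarily equivariant. We give it the \emph{discrete} topology, and we
let $G$ act by conjugation. This defines a category $\cN$ enriched in
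$G$-sets, which is symmetric monoidal under disjoint union.

Let $\cM^H$ be the category of presheaves on $\cN$ with values in
$\Sp^H$. An object $Y$ consists of $H$-spectra $Y(U)$ with associative
and unital $H$-maps $\cN(U,U')_+\wedge Y(U')\to Y(U)$. This category is
symmetric monoidal under Day convolution, which we also write $\otimes$.
It is tensored and enriched over $\Sp^H$, with mapping spectra
$F(Y,Y')$. Let $[U]=\Sigma^\infty\cN(-,U)_+$. The unit is
$\one=[\emptyset]$.

If $L\subset H$ acts on $U$ preserving colors, we call $U$ a
\emph{colored $L$-set}. We then let $L$ act diagonally on $[U]$, on
$Y(U)$ and on $A^{\otimes U}$. We have
\[
F([U],Y)\cong Y(U),\qquad [U]\otimes[U']\cong[U\amalg U'],\qquad
N_K^L[U]\cong[L\times_KU].
\]
An $L$-equivariant map $A^{\otimes U}\to A^{\otimes U'}$ induces a map
$[U]\to[U']$ in $\cM^L$. We write $[L/K]_i$ for the object represented
by $L/K$ with constant color $i$, and $[i]$ for the one represented by a
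point of color $i$. The maps $\eta_i$ give unit maps $\one\to[L/K]_i$.

A map in $\cM^H$ is a weak equivalence, or a fibration, if it is one in
$\Sp^L$ after evaluation on every colored $L$-set, for every
$L\subset H$. By Appendix~\ref{sec:appendix}, this is a stable monoidal
model structure in which indexed tensor products can be derived.
Moreover, \emph{realization}
\[
|-|\colon\cM^G\to\Mod^G,\qquad |Y|=\int^{U}Y(U)\wedge A^{\otimes U},
\]
is a strong symmetric monoidal left Quillen functor. It preserves
tensors with $G$-spaces, and so it takes $\cP$-algebras to
$\cP$-algebras.

\subsection{Obstruction theory}

By~\eqref{eq:BH}, each cell of an operad poses an extension problem for
a map out of a norm.

\begin{proposition}\label{prop:obstruction}
Let $\cP$ have finite slope. Let $\pi\colon R'\to R$ be a fibration
between fibrant objects of $\cM^G$, with fiber $Q$. Suppose that $R$ is
a $\cP$-algebra and that its unit lifts to a cofibration
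$\eta\colon\one\to R'$ with quotient $C$. Assume that
\[
\pi_{d-1}^HF(N^TC,Q)=0
\]
for every cell $(G\times\Sigma_r)/\Gamma_T\times D^d$ of $\cP$, where
$T$ is an $H$-set. Then $R'$ has a $\cP$-algebra structure with unit
$\eta$ for which $\pi$ is a map of algebras.
\end{proposition}

\begin{proof}
We construct $G$-maps
$\mu_U\colon\cP(U)_+\wedge(R')^{\otimes U}\to R'$ by induction on $|U|$.
They will be natural in bijections and compatible with $\pi$. They must
satisfy two families of identities:
\begin{enumerate}
\item[(a)] a composite $x\circ_Wy$ acts by first applying $\mu_W(y;-)$
and then $\mu_{U/W}(x;-)$;
\item[(b)] inserting $\eta$ at $u\in U$ has the same effect as deleting
$u$ from the operation.
\end{enumerate}
For $|U|=0$ and $|U|=1$ we use $\eta$ and the identity.

Let $|U|=r\ge2$, and suppose that the construction is complete in
smaller arities. Then (a) defines $\mu_U$ on
$\partial\cP(U)_+\wedge(R')^{\otimes U}$. Likewise (b) defines it on
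$\cP(U)_+\wedge\colim_{W\subsetneq U}(R')^{\otimes W}$. Both are well
defined, by the same identities in smaller arities.

These two definitions are compatible. To see this, take $x\circ_Wy$ and
insert $\eta$ at $u$. If $u\in W$, then (b) for $W$ shows that the first
definition gives the action of $x$ composed with the deletion of $u$
from $y$. If $u\notin W$, then (b) for $U/W$ shows that it gives the
action of the deletion of $u$ from $x$, composed with $y$. In both
cases, (a) in arity $r-1$ identifies the result with the action of the
deletion of $u$ from $x\circ_Wy$. That is the second definition.

It remains to extend over the cells of $\cP(r)$, one at a time.
By~\eqref{eq:BH}, the cell $(G\times\Sigma_r)/\Gamma_T\times D^d$ poses
a lifting problem in $\cM^H$ between $\pi$ and the pushout-product
\[
(S^{d-1}_+\to D^d_+)\mathbin\square\eta^{\square T}.
\]
By Lemma~\ref{lem:box}, this map is a cofibration $Y\to Y'$, and its
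quotient is $\Sigma^dN^TC$. After pushing out along the given map
$Y\to R'$, we may assume that $Y$ is cofibrant. Then
\[
F(Y',R')\to F(Y,R')\times_{F(Y,R)}F(Y',R)
\]
is a fibration of fibrant $H$-spectra with fiber $F(\Sigma^dN^TC,Q)$.
The fiber has $\pi_{-1}^H=0$ by hypothesis. The induced Serre fibration
on $H$-fixed zeroth spaces is therefore surjective on components, and
hence surjective. So the lift exists.
\end{proof}

\subsection{A tower and its geometric fixed points}

\begin{construction}\label{cons:tower}
For $1\le i\le m$, let $Z_i$ be the disjoint union of the orbits $G/K$
with $|K|\le i$. Thus $Z_i^K$ is nonempty exactly when $|K|\le i$.
Factor the diagonal $\bS\to F(Z_{i+},\bS)$ as a cofibration
$\bS\to D_i$ followed by a weak equivalence. Put $B_i=D_i\wedge[i]$,
with the evident unit $\one\to B_i$. Let $v_i\colon I_i\to\one$ be a
cofibrant replacement of the homotopy fiber of this unit. Define
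\[
w=\bigotimes_{i=1}^mv_i^{\otimes3^{m-i}}\colon
J=\bigotimes_{i=1}^mI_i^{\otimes3^{m-i}}\to\one.
\]
The mapping cones of the maps $w^{\otimes k}$ form a tower under $\one$.
Replace them inductively, by acyclic cofibrations, with a tower of
fibrations between fibrant objects
\[
\cdots\to\widetilde R_3\to\widetilde R_2\to\widetilde R_1.
\]
The unit $\one\to\widetilde R_k$ is a cofibration with quotient
$C_k\simeq\Sigma J^{\otimes k}$. For $k\ge2$, the fiber $Q_k$ of
$\widetilde R_k\to\widetilde R_{k-1}$ is equivalent to
$J^{\otimes(k-1)}\otimes\widetilde R_1$.
\end{construction}

Fix $k\ge2$ and put $q_i=k\,3^{m-i}$, so that $J^{\otimes k}$ has $q_i$
factors $I_i$. Also fix a subgroup $L$, of order $\ell$. For the rest of
this subsection all functors are derived. We write
\[
h(Y,Y')=\Phi^LF(Y,Y')\qquad\text{for }Y,Y'\in\Ho(\cM^L).
\]

Let $\cT_L$ be the Verdier quotient of $\Ho(\cM^L)$ by the thick
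subcategory generated by the objects induced from proper subgroups. That
subcategory is a tensor ideal, by the projection formula. Induction and
coinduction agree in $\Ho(\cM^L)$, since they agree after evaluation on
each colored set. So if either $Y$ or $Y'$ is induced from a proper
subgroup, then $F(Y,Y')$ is coinduced from that subgroup and
$h(Y,Y')\simeq0$. Therefore $h$ descends to $\cT_L$ in both variables.

\begin{lemma}\label{lem:geometric}
For $K\subset L$, the following hold in $\cT_L$.
\begin{enumerate}
\item $N_K^L\Sigma Y\simeq\Sigma N_K^LY$.
\item $N_K^LI_i\to\one\to N_K^LB_i$ is a cofiber sequence.
\item $N_K^LB_i$ is a wedge of $|Z_i^K|$ copies of $[L/K]_i$.
\end{enumerate}
Moreover, if $|K|\le i$, then the unit $\one\to[L/K]_i$ factors through
$\one\to N_K^LB_i$ in $\Ho(\cM^L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filtration}, $N_K^L$ takes cofiber sequences to
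cofiber sequences in $\cT_L$. This gives the first two statements. Since
$D_i\simeq\Sigma^\infty Z_{i+}$, we have
\[
N_K^LB_i\simeq\Map_K(L,Z_i)_+\wedge[L/K]_i.
\]
The $L$-fixed points of $\Map_K(L,Z_i)$ are $Z_i^K$, and the other
orbits contribute induced objects. This gives the third. Finally,
evaluation at a point of $Z_i^K$ is a $K$-map $B_i\to[i]$ under $\one$,
and we apply $N_K^L$ to it.
\end{proof}

Call a colored $L$-set \emph{large} if it is nonempty, $L$ acts
trivially on it, and all of its colors are at least $\ell$. We first
describe the targets of the obstructions.

\begin{lemma}\label{lem:target}
In $\cT_L$, both $\widetilde R_k$ and $Q_k$ are finite iterated
extensions of objects $\Sigma^{-a}[U]$ with $U$ large and
$0\le a<\frac32q_\ell$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:geometric} with $K=L$. If $i<\ell$, then $v_i$ is
an isomorphism in $\cT_L$. If $i\ge\ell$, then its cofiber is a finite
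wedge of copies of $[i]$, and $I_i$ is an extension of $\one$ by the
desuspension of this wedge.

It follows that a tensor product of $n$ objects $I_i$ with $i\ge\ell$ is
built from objects $\Sigma^{-a}[U]$, where $U$ is large or empty and
$a\le n$. By the octahedral axiom, the cofiber of the tensor product of
the corresponding $n$ maps $v_i$ is built from objects $\Sigma^{-a}[U]$
with $U$ large and $a\le n-1$. Hence $\widetilde R_k$ and
$Q_k\simeq J^{\otimes(k-1)}\otimes\widetilde R_1$ are built from such
objects with
\[
a\le\sum_{i\ge\ell}q_i-1<\tfrac32q_\ell.\qedhere
\]
\end{proof}

Next we treat the sources. This is where admissibility is used.

\begin{lemma}\label{lem:source}
Let $T=\coprod_{j=1}^oL/K_j$ be admissible for $X$, and let $U$ be
large. Then $h(N^TJ^{\otimes k},[U])$ is $s$-connective, where
$s=\sum_{j=1}^oq_{|K_j|}$.
\end{lemma}

\begin{proof}
The object $N^TJ^{\otimes k}$ is a tensor product with $q_i$ factors
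$N_{K_j}^LI_i$ for each $i$ and $j$. Call a factor $N_K^LI_i$
\emph{good} if $i=|K|$. There are $s$ good factors. We prove the
following claim by induction on the number of factors. If $Y$ is the
tensor product of some of the factors, of which $s'$ are good, and $U'$
is any colored $L$-set, then $h([U']\otimes Y,[U])$ is $s'$-connective.

If there are no factors, then $F([U'],[U])=\Sigma^\infty\cN(U',U)_+$ is
a suspension spectrum. Its geometric fixed points are $0$-connective.

Suppose that the claim holds for $Y$, and put $Y'=[U']\otimes Y$. For a
further factor $N_K^LI_i$, Lemma~\ref{lem:geometric} gives a cofiber
sequence
\begin{equation}\label{eq:step}
h(Y'\otimes N_K^LB_i,[U])\to h(Y',[U])\to
h(Y'\otimes N_K^LI_i,[U]).
\end{equation}
The first term is a finite wedge of copies of
$h([U']\otimes[L/K]_i\otimes Y,[U])$. So the first two terms are
$s'$-connective by induction, and hence so is the third.

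Suppose that the new factor is good. The set $U$ has a fixed point of
some color $i'\ge\ell\ge i$, and $i'=i$ forces $K=L$. Also $L/K$ is
admissible for $X$. Applying Proposition~\ref{prop:rings} at this point
of $U$, we obtain an $L$-equivariant retraction $\rho$ of the unit map
$[U]\to[U]\otimes[L/K]_i$. Consider the composite
\begin{align*}
F(Y',[U])&\to F(Y'\otimes[L/K]_i,[U]\otimes[L/K]_i)\\
&\xrightarrow{\rho_*}F(Y'\otimes[L/K]_i,[U])
\to F(Y'\otimes N_K^LB_i,[U]),
\end{align*}
whose last map comes from the factorization in
Lemma~\ref{lem:geometric}. It is a section of restriction along the
unit. Thus the first map in~\eqref{eq:step} is split surjective. The
third term is then the suspension of a retract of the first, and so it
is $(s'+1)$-connective.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $c\ge0$ and $k\ge4(1+cm)$. Let $T$ be an $H$-set in $\mC(X)$ with
$r\ge2$ elements, and let $d\le cr$. Then
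\[
\pi_{d-1}^HF(N^TC_k,\widetilde R_k)=0=\pi_{d-1}^HF(N^TC_k,Q_k).
\]
\end{proposition}

\begin{proof}
Let $Y$ be either target. By~\eqref{eq:conn}, it suffices to show that
$h(N^TC_k,Y)$ is $d$-connective for each $L\subset H$. Decompose $T$
into $L$-orbits as in Lemma~\ref{lem:source}, with $o$ and $s$ as there.
In $\cT_L$ we have $N^TC_k\simeq\Sigma^oN^TJ^{\otimes k}$. By
Lemmas~\ref{lem:target} and~\ref{lem:source}, it is enough to check that
\[
s-o-d\ge\tfrac32q_\ell.
\]

We have $d\le cr\le cmo$ and $s\ge ko$. Hence
$o+d\le(1+cm)o\le s/4$. We also have $s\ge2q_\ell$. Indeed, if $o\ge2$,
this holds because each $q_{|K_j|}$ is at least $q_\ell$. If $o=1$, then
$r\ge2$ forces $|K_1|<\ell$, and so $s\ge3q_\ell$. Therefore
$s-o-d\ge\frac34s\ge\frac32q_\ell$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (1), and (1) implies (2) by
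Propositions~\ref{prop:indexing} and~\ref{prop:necessary}. Assume (2).
Let $\cP$ have slope at most $c$, and choose an integer
$k_0\ge4(1+cm)$.

If $(G\times\Sigma_r)/\Gamma_T\times D^d$ is a cell of $\cP$, then $T$
is admissible for $\cP$, and hence for $X$. So
Proposition~\ref{prop:vanishing} supplies the hypothesis of
Proposition~\ref{prop:obstruction}. We apply the latter first to
$\widetilde R_{k_0}\to*$, and then to
$\widetilde R_k\to\widetilde R_{k-1}$ for $k>k_0$ in turn. This makes
$(\widetilde R_k)_{k\ge k_0}$ a tower of $\cP$-algebras in $\cM^G$.
Realizing it, we obtain a tower of $\cP$-algebras
\[
R_k=|\widetilde R_k|\simeq E/|w|^k
\]
in $\Mod^G$.

The cofiber of $|v_i|$ is $D_i\wedge A_i$, which lies in $\ideal X$. In
particular $|I_i|$ and $|J|$ are compact. The octahedral axiom then
shows that $R_k\in\ideal X$.

Conversely, $Z_m$ has a $G$-fixed point, so $|v_m|$ factors through the
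fiber of $\eta_m\colon E\to A_m$. The same is then true of $|w|$. Since
$A_m$ is a ring, $A_m\otimes|w|$ is null. Thus $A_m$ is a retract of
$A_m\otimes R_k$, and $\ideal{R_k}=\ideal{A_m}=\ideal X$.

It remains to identify the limit. The compact objects $Y$ for which
$Y\otimes|w|^{\otimes k}$ is null for some $k$ form a thick ideal. It
contains $A_m$, and hence $X$. So the tower $X\otimes|J|^{\otimes k}$ is
pro-trivial. Since $X$ is dualizable, it follows that
$E\to\holim_kR_k$ is an $X$-equivalence. Every object of $\ideal X$ is
$X$-local, so the limit is $X$-local too. It is therefore the
$X$-completion of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indexing}]
Apply Theorem~\ref{thm:main} to the operad of
Proposition~\ref{prop:approx}.
\end{proof}

The conclusion can be sharpened so that it involves $X$ itself, and not
just the ideal.

\begin{corollary}
If $\cP$ has finite slope and $\mC(\cP)\subset\mC(X)$, then $X$ is a
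retract of a compact $\cP$-algebra which generates $\ideal X$.
\end{corollary}

\begin{proof}
Take $X$ to be cofibrant. The square-zero extension $E\vee X$ is a
commutative $E$-algebra, so $R_k\otimes(E\vee X)$ is a compact
$\cP$-algebra. It generates $\ideal X$. For large $k$ the map
$X\otimes|w|^{\otimes k}$ is null, and then $X$ is a retract of
$R_k\otimes X$.
\end{proof}

\section{Application: the types of finite $G$-ring spectra}\label{sec:types}

We now take $E$ to be $\bS$ or $\bS_{(p)}$. The latter is a commutative
$G$-ring spectrum by~\cite{HH}, because the norm of an integer prime to
$p$ is a unit in the $p$-local Burnside ring. Every $\bS_{(p)}$-module
$X$ is equivalent to $\bS_{(p)}\wedge X$. Its relative norms are
therefore the $p$-localizations of its ordinary norms.

We use the theorem of Balmer and Sanders~\cite{BS} in the following
form. For finite $H$-spectra $Y$ and $Y'$, integral or $p$-local, we
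have $Y\in\ideal{Y'}$ if and only if $\Phi^LY\in\ideal{\Phi^LY'}$ for
every $L\subset H$.

\begin{proposition}\label{prop:criterion}
An $H$-set $T$ is admissible for a finite $G$-spectrum $X$ if and only
if $\Phi^LX\in\ideal{\Phi^{L_x}X}$ for every $L\subset H$ and $x\in T$.
\end{proposition}

\begin{proof}
The spectrum $\Phi^LN^TX$ is the smash product of the spectra
$\Phi^{L_x}X$, with one factor for each $L$-orbit in $T$. The result
follows from~\eqref{eq:ideals} and the theorem just quoted.
\end{proof}

Combining this with Theorem~\ref{thm:main} and Example~\ref{ex:FM} gives
an integral statement.

\begin{corollary}
The thick ideal generated by a finite $G$-spectrum $X$ is generated by a
finite $E_V$-ring if and only if $\Phi^HX\in\ideal{\Phi^{H_v}X}$ for
every $H\subset G$ and $v\in V$.
\end{corollary}

\begin{theorem}\label{thm:generaltypes}
Let $\cP$ have finite slope. A conjugation-invariant function $t$ is the
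type function of a finite $p$-local $\cP$-algebra in $G$-spectra if and
only if it satisfies condition~(1) of Theorem~\ref{thm:types} and
$t(K)\le t(H)$ for every orbit $H/K$ which is admissible for $\cP$.
\end{theorem}

\begin{proof}
By \cite[Theorem~1.3]{BHLM}, condition~(1) holds if and only if $t$ is
the type function of some finite $p$-local $G$-spectrum $X$.

Let $R$ be a $\cP$-algebra with type function $t$, and let $H/K$ be a
nontrivial admissible orbit. By Proposition~\ref{prop:necessary},
$\Phi^HR$ is a retract of $\Phi^HR\wedge\Phi^KR$. Hence $t(K)\le t(H)$.

Conversely, suppose that these inequalities hold. The collection
$\mC(\cP)$ is closed under restriction and subobjects. So
Proposition~\ref{prop:criterion} and the thick subcategory
theorem~\cite{HS} give $\mC(\cP)\subset\mC(X)$. Theorem~\ref{thm:main}
provides a finite $p$-local $\cP$-algebra which generates $\ideal X$,
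and its type function is $t$.
\end{proof}

Theorem~\ref{thm:types} is the case $\cP=\cF_V$.

\begin{example}
Let $G=C_2$ and $p=2$. There is a finite $G$-spectrum with $t(e)=a$ and
$t(G)=b$ exactly when $a\le b+1$. If $V$ has nontrivial action, there is
a finite $E_V$-ring with these types exactly when $a\le b$.
\end{example}

\begin{example}
Let $G=C_4$ and $p=2$, and list types in the order $e$, $C_2$, $C_4$.
Let $\lambda$ be the faithful two-dimensional representation and
$\sigma$ the sign representation. The function $(n,n+1,n)$ is realized
by a finite $E_V$-ring whenever $V$ is a sum of copies of $\lambda$ and
of the trivial representation. It is not realized by an
$E_\sigma$-ring.

The function $(n+1,n+1,n)$ is not realized by an $E_V$-ring for any $V$
with nontrivial action, since every nontrivial $C_4$-orbit is
inadmissible. But $C_2/e$ is admissible. So Theorem~\ref{thm:indexing}
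realizes this function by finite rings with a norm from $e$ to $C_2$
that is coherent to any prescribed finite order. By the criterion
of~\cite{BH}, the indexing system here is that of the linear isometries
operad on the universe generated by $\lambda$ and the trivial
representation.
\end{example}

\begin{remark}\label{rem:sharp}
Some bound on the operad is needed in Theorem~\ref{thm:main}. The
geometric fixed points of an $\Ninfty$ ring are $E_\infty$ rings
\cite[App.~B]{BH}. A rationally trivial $E_\infty$ ring is
$K(n)$-acyclic for all finite $n$~\cite{MNN}. So the type function of a
finite $p$-local $\Ninfty$ ring takes only the values $0$ and $\infty$.
We do not determine here which of these functions occur.
\end{remark}

\appendix

\section{The homotopy theory of indexed tensor products}\label{sec:appendix}

\subsection{Model structures}

The monoid axiom gives $\Mod^H$ a monoidal model structure. Its
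generating cofibrations and acyclic cofibrations are the maps
$E\wedge f$, where $f$ is a generator of the same kind in $\Sp^H$.

For $\cM^H$ we use the maps $H_+\wedge_L([U]\wedge f)$, where $U$ is a
colored $L$-set and $f$ is a generating cofibration or acyclic
cofibration of $\Sp^L$. Evaluate such a map on a colored $L'$-set $U'$.
The result is a wedge of conjugates of $f$, indexed by the $L'$-set
$H\times_L\cN(U',U)$. It is thus a cofibration or an acyclic cofibration
of $L'$-spectra, respectively. Evaluation preserves colimits, so the
transfer theorem gives the model structure described in
Section~\ref{sec:presheaves}. It is stable, because the model structures
on spectra are.

By construction, induction and the functors $[U]\wedge-$ are left
Quillen. Restriction preserves fibrations and weak equivalences, and the
double coset formula shows that it also preserves cofibrations. A
pushout-product of two generators is a wedge of maps induced from maps
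$[U\amalg U']\wedge(f\mathbin\square f')$. So $\cM^H$ is a monoidal
model category with cofibrant unit. Taking $U'=\emptyset$ shows that the
enrichment over $\Sp^H$ is compatible with the model structure.

\subsection{Indexed tensor products}

The group $G$ acts by symmetric monoidal automorphisms on the category
of nonequivariant $E$-modules, and on the category of nonequivariant
presheaves on $\cN$. The categories $\Mod^H$ and $\cM^H$ consist of the
$H$-equivariant objects. This is what is needed to form tensor products
and pushout-products of equivariant families indexed by a finite
$H$-set. In such a family, the member indexed by $x$ is equivariant for
the stabilizer $H_x$. The following arguments adapt those
of~\cite[App.~A and~B]{HHR}, and they apply to both categories.

\begin{lemma}\label{lem:box}
Let $(f_x)_{x\in T}$ be an equivariant family of cofibrations. Its
indexed pushout-product is a cofibration, whose quotient is the indexed
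tensor product of the quotients. It is acyclic if some $f_x$ is acyclic.
\end{lemma}

\begin{proof}
The description of the quotient is formal. Passing to retracts, we may
assume that each $f_x$ is a relative cell complex, built from generating
acyclic cofibrations if $f_x$ is acyclic. Choose these presentations for
orbit representatives, and transport them by $H$. We regard each induced
generator as an indexed wedge of cells.

The pushout-product is obtained by attaching one pushout-product of
cells for each $T$-tuple of cells. Order the tuples by the natural
(Hessenberg) sum of the ordinals at which their entries are attached.
This sum is $H$-invariant and strictly increasing in each entry, so the
attachments can be made equivariantly in this order. Each stage attaches
a wedge of maps induced from indexed pushout-products of cells. These
have the form
\[
E\wedge\mathop\square_xg_x\qquad\text{or}\qquad
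\Big[\coprod_xU_x\Big]\wedge\mathop\square_xg_x,
\]
where the $g_x$ are generating cofibrations or acyclic cofibrations of
spectra. It therefore suffices to prove the lemma for spectra.

For spectra, the same reduction leads to maps of the form
\[
S^{-\bigoplus W_x}\wedge\Big(S\big(\textstyle\bigoplus\mathbb R^{d_x}\big)_+
\to D\big(\textstyle\bigoplus\mathbb R^{d_x}\big)_+\Big),
\]
and these are cofibrations. In particular, norms of cofibrant spectra
are cofibrant.

For acyclicity it is enough, by stability and the pushout-product axiom,
to show that $N_K^HY\simeq*$ when $Y$ is cofibrant and weakly
contractible. The spectrum $Y'=S^{-1}\wedge S^1\wedge Y$ is positive
cofibrant and weakly contractible, so $N_K^HY'\simeq*$. But $N_K^HY'$ is
the smash product of the cofibrant spectrum $N_K^HY$ with
$S^{-W}\wedge S^W\simeq\bS$, where $W=\mathbb R[H/K]$.
\end{proof}

\begin{lemma}\label{lem:filtration}
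Let $Y_1\to Y$ be a cofibration between cofibrant $K$-equivariant
objects, with quotient $Y_2$, and put $T=H/K$. Then $N_K^HY$ has a
finite filtration by cofibrations which starts with $N_K^HY_1$. Its
$j$th quotient is the indexed wedge
\[
\bigvee_{W\subset T,\ |W|=j}Y_2^{\otimes W}\otimes
Y_1^{\otimes(T\setminus W)}.
\]
The last quotient is $N_K^HY_2$. The quotients with $0<j<|T|$ are wedges
of objects induced from proper subgroups. If $Y_1\to Y$ is acyclic, then
so is its norm.
\end{lemma}

\begin{proof}
Filter by the number of factors which are allowed to lie outside $Y_1$.
The $j$th stage is attached along the indexed wedge, over subsets $W$
with $j$ elements, of the maps
$(Y_1\to Y)^{\square W}\otimes Y_1^{\otimes(T\setminus W)}$. Now apply
Lemma~\ref{lem:box}. A nonempty proper subset of an orbit has proper
stabilizer, which gives the statement about induced objects.
\end{proof}

By Ken Brown's lemma, norms preserve weak equivalences between cofibrant
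objects. They are strong symmetric monoidal and commute with sequential
colimits, and they preserve cofibrations between cofibrant objects. So
their derived functors are symmetric monoidal and commute with
sequential homotopy colimits.

Finally, realization is the colimit-preserving extension of the
symmetric monoidal functor $U\mapsto A^{\otimes U}$, so it is strong
symmetric monoidal. It takes $G_+\wedge_L([U]\wedge f)$ to
$G_+\wedge_L(A^{\otimes U}\wedge f)$. The module $A^{\otimes U}$ is
cofibrant in $\Mod^L$ by Lemma~\ref{lem:box}. Hence realization is left
Quillen.

\end{document}
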